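\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bd}{\mathbf d}
\newcommand{\calp}{\mathcal P}
\newcommand{\calq}{\mathcal Q}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\newcommand{\bl}{{\circ}}
\newcommand{\proofbegin}{\noindent{\bf Proof: }}
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\title{Irrationality of generic Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the graded associative algebras with prescribed degrees of generators and
relations, the generic ones have the smallest Hilbert series. Such series have been
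studied since the work of Anick, and the known and conjectured formulas for them are
rational functions. We show that a generic Hilbert series can be transcendental, and
that no algorithm decides from the degrees whether it is rational. We further give
degrees for which the algebras with non-generic Hilbert series are dense in the space
of coefficients. This answers in the negative, for generators of arbitrary degrees, a
question that Fr\"oberg and Lundqvist asked for generators of degree one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finitely presented connected graded algebra over a field $K$ is a quotient
\begin{equation}
A=K\langle x_1,\dots,x_n\rangle/(f_1,\dots,f_r),\qquad
\deg x_i=e_i>0,\quad \deg f_j=d_j>0,
\label{eq:alg}
\end{equation}
with homogeneous $f_j$. Its {\bf Hilbert series} is $H_A(t)=\sum_m(\dim A_m)t^m$. Fix the
{\bf degree vector} $\bd=(e_1,\dots,e_n;d_1,\dots,d_r)$ and let the coefficients of the
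$f_j$ vary. The series is smallest when the coefficients are algebraically independent.
It is then called the {\bf generic Hilbert series} and is denoted by $H_\bd(t)$. A lower
bound for it is given by the inequality of Golod and Shafarevich~\cite{GS}, and the
problem of determining it goes back to Anick~\cite{An3}.

Most work on this problem concerns $n$ generators of degree one and $r$ quadratic
relations. Anick conjectured that $H_\bd$ is then the series $(1-nt+rt^2)^{-1}$, cut off
at its first non-positive coefficient, and he proved this for $r\leq n^2/4$ and for
$r\geq n^2/2$. Iyudu and Shkarin proved it for $r\geq 4(n^2+n)/9$~\cite{IS1} and obtained
an asymptotic version~\cite{IS3}. For an arbitrary degree vector one has
$H_\bd=(1-\sum t^{e_i}+\sum t^{d_j})^{-1}$ whenever a strongly free set of relations of
these degrees exists~\cite{An1}. All these series are rational.

Individual algebras behave much worse. Shearer~\cite{Sh} found one with an irrational
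Hilbert series, and Anick~\cite{An2} showed that the equality of two Hilbert series is
undecidable. Fr\"oberg and L\"ofwall~\cite{FL} showed that infinitely many series can
occur for a single degree vector, and that the set of coefficients giving the generic
series need not be open. These examples use special relations. So they leave the
following two questions about generic algebras.
\begin{itemize}
\item Is $H_\bd(t)$ always a rational function?
\item Does the set of coefficients with $H_A=H_\bd$ always contain a nonempty open set?
\end{itemize}
For commutative algebras both answers are positive. We know of no earlier generic series
that is not rational. The second question is Question~3.3 of Fr\"oberg and
Lundqvist~\cite{FLu}, who state it for generators of degree one.

In this paper we answer both questions in the negative for general degree vectors. Our
main result, Theorem~\ref{thm:main}, shows first that for every set $S$ of integers
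accepted in unary by a deterministic linear bounded automaton, there is a degree vector
with
$$
H_\bd(t)=R_0(t)-R_1(t)\sum_{n\in S}t^{cn},\qquad R_0,R_1\in\QQ(t),\quad R_1\neq0 .
$$
Hence $H_\bd$ can have a natural boundary, and its rationality is undecidable
(Corollary~\ref{co:trans} and Corollary~\ref{co:undec}). The theorem also gives a degree
vector with $40$ generators for which the algebras with $H_A\neq H_\bd$ are dense.

The difficulty is that only the degrees are at our disposal. A generic relation that
involves a word also involves every rearrangement of that word, with a coefficient that
we cannot choose. In particular we cannot impose $xy=0$ without imposing $yx=0$. We get
around this by choosing degrees for which the only surviving words are the paths of a
given quiver and their mirror images. A generic relation still mixes paths with mirror
images, but multiplication by any generator separates them. The construction thus runs
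as follows:
$$
\text{machine}\ \longrightarrow\ \text{quiver with generic relations}\
\longrightarrow\ \text{degree vector}.
$$
Section~\ref{sec:setup} contains the preliminaries, and the second arrow is constructed
in Section~\ref{sec:quiver}. The main theorem and its consequences are given in
Section~\ref{sec:main}. The proofs of its two parts are postponed to
Section~\ref{sec:machine} and Section~\ref{sec:dense}.

Several ingredients are borrowed. The simulation of a machine by word relations is due
to Post~\cite{Po}. Its refinement to moves that change one vertex of a walk at a time is
modeled on the work of Wrochna~\cite{Wr} on reconfiguration. The mechanism behind the
density statement, a Hilbert series that jumps along infinitely many hypersurfaces, is
that of Fr\"oberg and L\"ofwall~\cite{FL}. What is new is that these phenomena can be
forced by the degrees alone.

Our examples need generators of different degrees. We do not settle the two questions
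when all the generators have degree one, nor Anick's quadratic conjecture. For
generators of degree one we only record, in Proposition~\ref{pp:open}, some cases where
the second question has a positive answer.

\section{The algebraic setup}
\label{sec:setup}

Throughout, $K$ is an infinite field of any characteristic. Quivers are finite, and
paths are composed from left to right.

\subsection{Generic dimensions}
\label{ss:generic}

Let $\bd$ be a degree vector and let $F$ be the graded free algebra in
Eq.~(\ref{eq:alg}). The {\bf space of coefficients} is the affine space
$\calp_\bd=F_{d_1}\times\dots\times F_{d_r}$. For $f\in\calp_\bd$ let $A(f)$ be the
corresponding quotient of $F$.

The number $\dim A(f)_m$ is the corank of a matrix whose entries are linear in $f$. So it
attains its minimum on a nonempty Zariski open set, and this minimum is by definition
the coefficient of $t^m$ in $H_\bd(t)$. It equals the dimension at the {\bf generic
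point}, where the coefficients of $f$ are independent indeterminates and the scalars are
extended to the field $K(\calp_\bd)$. The same remarks apply to quotients of a path
algebra.

We also use the standard fact that a set of paths accepted by a finite automaton, called
a {\bf regular set}, has a rational generating series $\sum t^{\deg p}$ for any choice of
positive degrees of the arrows.

\subsection{A lemma on rewriting}

Let $\calq$ be a quiver. A {\bf rule} $w\to w'$ is a pair of paths of length two with the
same source and the same target. A {\bf step} replaces one factor $w$ of a path by $w'$.
A path is {\bf normal} if no step applies to it. A finite set of rules $w_i\to w_i'$ is
{\bf non-overlapping} if the $w_i$ are distinct and no arrow is both the first arrow of
some $w_i$ and the second arrow of some $w_j$.

The next lemma is a variant of the diamond lemma~\cite{Ne,Be} in which the rewriting
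need not terminate.

\begin{lemma}
\label{lem:rew}
Let $w_i\to w_i'$ be a non-overlapping set of rules and let $c_i$ be nonzero elements of
an extension field $K'$ of $K$. Assume either that there is no infinite sequence of
steps, or that the $c_i$ are algebraically independent over $K$. Then the following hold
in $K'\calq/(w_i-c_iw_i')$.
\begin{enumerate}
\item The normal paths form a basis.
\item A path that can be rewritten to a normal path is a nonzero multiple of it.
\item A path that admits an infinite sequence of steps is zero.
\end{enumerate}
\end{lemma}

\proofbegin
Item (2) is clear. For item (3), there are finitely many paths of a given length, so
some path $p$ occurs twice in the infinite sequence. Then $p=cp$ for a nonconstant
monomial $c$ in the $c_i$. The $c_i$ are algebraically independent in this case, so
$p=0$. Hence the first path of the sequence is zero as well. It follows that the normal
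paths span.

To prove their independence, define the cost of a sequence of steps to be the product
of the corresponding $c_i$. We claim that if $p$ reaches a normal path $\bar p$ in $k$
steps with cost $c$, and if $p\to p'$ is a step by the $i$-th rule, then $p'$ reaches
$\bar p$ in $k-1$ steps with cost $c/c_i$. We use induction on $k$. Since $p$ is not
normal, $k\geq1$. Let the first of the $k$ steps be $p\to p_1$, by the $j$-th rule. If it
is the given step, we are done. Otherwise the two steps change disjoint factors of $p$.
So there is a path $p_2$ with $p_1\to p_2$ by the $i$-th rule and $p'\to p_2$ by the
$j$-th rule. By the induction hypothesis, $p_2$ reaches $\bar p$ in $k-2$ steps with cost
$c/(c_ic_j)$. This proves the claim.

By the claim, $\bar p$ and $c$ depend only on $p$. Put $\pi(p)=c\bar p$, and put
$\pi(p)=0$ if $p$ reaches no normal path. Then $\pi(p)=c_i\pi(p')$ for every step
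$p\to p'$ by the $i$-th rule. So the linear extension of $\pi$ vanishes on the ideal and
fixes the normal paths.
\proofend

\section{Generic quiver algebras}
\label{sec:quiver}

We now show that generic relations on a quiver can be simulated by generic relations on
a free algebra.

\subsection{Patterns and their degree vectors}

\begin{defn}
\label{de:pattern}
{\rm
A {\bf pattern} consists of
\begin{itemize}
\item a quiver $\calq$ whose vertices are colored by $\ZZ/4$, such that every arrow leads
from a vertex of some color $i$ to a vertex of color $i+1$;
\item an integer $\chi(a)$ for each arrow $a$, extended additively to paths; and
\item a finite list of {\bf types} $(u,v,\ell,h)$, possibly with repetitions, where
$u\neq v$ are vertices, $\ell\in\{2,4\}$ and $h\in\ZZ$.
\end{itemize}
A path $p$ has type $(u,v,\ell,h)$ if it leads from $u$ to $v$, has length $\ell$, and
$\chi(p)=h$. We require each listed type to be the type of some path. A {\bf system of
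relations} $g$ assigns to each entry of the list a linear combination of the paths of
that type. Denote $B(g)=K\calq/(g)$, and let $B$ be this algebra at the generic point.
}
\end{defn}

Fix a pattern with vertex set $V$, and let $F$ be the free algebra on its arrows. Thus
a word in $F$ need not be a path. The color of an arrow is defined to be the color of
its source. To an arrow $a\colon u\to v$ of color $i$ we assign the {\bf multidegree}
$$
\gamma(a)=\big([v]-[u],\ \chi(a),\ [i]\big)\in\ZZ^V\oplus\ZZ\oplus\ZZ^{\ZZ/4},
$$
where brackets denote basis vectors, and we extend $\gamma$ additively to words. The
length of a word is a linear function of its multidegree.

Choose an integral linear form $\varphi$ that is injective on the finite set of
multidegrees of words of length at most four. Let $C=\max_a|\varphi(\gamma(a))|$, choose
an integer $N>9C$, and define
\begin{equation}
\deg a=N+\varphi(\gamma(a))>0 .
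\label{eq:deg}
\end{equation}
A word of length $\ell\leq4$ has degree at most $\ell(N+C)$, while every longer word has
degree at least $(\ell+1)(N-C)>\ell(N+C)$. Hence for all words $w$ and $w'$,
\begin{equation}
\text{if $w$ has length at most $4$, then }\
\deg w'=\deg w\iff\gamma(w')=\gamma(w).
\label{eq:sep}
\end{equation}
Paths of the same type have the same multidegree. So $B(g)$ is graded by
Eq.~(\ref{eq:deg}).

The {\bf degree vector of the pattern} has the arrows as generators, with the degrees in
Eq.~(\ref{eq:deg}), and it has three kinds of relations. By Eq.~(\ref{eq:sep}) we may
specify their degrees by their multidegrees.
\begin{itemize}
\item[(I)] For each multidegree of a word of length two that is not the multidegree of a
path, take as many relations as there are words of this multidegree.
\item[(II)] For each multidegree of a word of length three in which some color is
repeated, take as many relations as there are words of this multidegree.
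\item[(III)] For each entry of the list of types, take one relation with the multidegree
of the paths of this type.
\end{itemize}
This degree vector can be computed from the pattern, and it does not depend on $K$.

\subsection{The transfer theorem}

\begin{theorem}
\label{thm:transfer}
Let $\bd$ be the degree vector of a pattern. There are a nonempty Zariski open set
$U\subseteq\calp_\bd$ and a coordinate projection $f\mapsto(g^+,g^-)$ from $\calp_\bd$
onto the space of pairs of systems of relations, such that
\begin{equation}
\dim A(f)_m=\dim B(g^+)_m+\dim B(g^-)_m
\label{eq:transfer}
\end{equation}
for all $f\in U$ and all $m>4(N+C)$. In particular, $H_\bd(t)-2H_B(t)$ is a polynomial.
\end{theorem}

\proofbegin
Let $U$ be the set where, in each multidegree of kind (I) or (II), the relations are
linearly independent. On $U$ these relations span the same space as the words of those
multidegrees. So they define a monomial algebra $D$ that does not depend on $f$. We
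first find its basis.

Suppose that a word $ab$ has the multidegree of a path. Then the colors of its letters
are $i$ and $i+1$, in some order. Assume that $a$ has color $i$. For a path with the
colors $i,i+1$, the component of the multidegree along the vertices of color $i+1$ is
zero. For $ab$, this component is the target of $a$ minus the source of $b$. So $ab$ is a
path. In the same way, if $b$ has color $i$, then $ba$ is a path. Thus the nonzero words
of length two in $D$ are the paths and the reversed paths.

Along a nonzero word of $D$ the color therefore changes by $\pm1$ at each letter, and by
(II) the sign is constant. Conversely, paths and reversed paths contain no factor of
kind (I) or (II). Hence
$$
D=K\oplus\bigoplus_aKa\oplus D^+\oplus D^-,
$$
where $D^+$ has as basis the paths of length at least two, and $D^-$ has as basis their
reversals. Both $D^+$ and $D^-$ are ideals. The arrows act on $D^+$ as they do in
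$K\calq$, and on $D^-$ as they do in the opposite algebra.

Now let $f_j$ be a relation of kind (III), belonging to the type $(u,v,\ell,h)$. Since
$u\neq v$, the paths with the multidegree of $f_j$ are exactly the paths of this type.
So the image of $f_j$ in $D$ is $f_j^++f_j^-$, where $f_j^+$ is a combination of these
paths and $f_j^-$ is a combination of their reversals. Let $g^+=(f_j^+)_j$, and let $g^-$
be obtained by reversing the $f_j^-$. This defines the required projection.

Let $i$ be the color of $u$ and let $a$ be an arrow. If $af_j^+\neq0$, then $a$ has color
$i-1$. If $af_j^-\neq0$, then $a$ has color $i+\ell$. Since $\ell+1\in\{3,5\}$ is not
divisible by $4$, one of these two products is zero. So both of them lie in the ideal
$I$ of $D$ generated by the relations of kind (III). The same holds for $f_j^+a$ and
$f_j^-a$.

In a degree $m>4(N+C)$, the space $I_m$ is spanned by products $wf_jw'$ in which the
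words $w$ and $w'$ are not both empty. It is therefore spanned by the products
$wf_j^+w'\in D^+$ and $wf_j^-w'\in D^-$. This proves Eq.~(\ref{eq:transfer}). For each such
$m$, all three dimensions in Eq.~(\ref{eq:transfer}) take their generic values on a
nonempty open subset of $U$. This gives the last statement.
\proofend

\section{Generic Hilbert series}
\label{sec:main}

\subsection{The main theorem}

\begin{theorem}
\label{thm:main}
Let $K$ be an infinite field.
\begin{enumerate}
\item
\label{it:machine}
Let $S$ be a set of positive integers accepted, in unary notation, by a deterministic
linear bounded automaton. From the automaton one can compute a degree vector $\bd$ such
that
$$
H_\bd(t)=R_0(t)-R_1(t)\sum_{n\in S}t^{cn}
$$
for a positive integer $c$ and rational functions $R_0,R_1\in\QQ(t)$ with $R_1\neq0$.
\item
\label{it:dense}
There is a degree vector $\bd$ with $40$ generators for which the set
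$$
\{f\in\calp_\bd\ |\ H_{A(f)}\neq H_\bd\}
$$
is Zariski dense in $\calp_\bd$. For $K=\RR$ or $\CC$ it is also dense in the Euclidean
topology.
\end{enumerate}
\end{theorem}

Item (\ref{it:machine}) is proved in Section~\ref{sec:machine}, and item
(\ref{it:dense}) in Section~\ref{sec:dense}. We first give two consequences.

\subsection{Transcendence and undecidability}

\begin{coro}
\label{co:trans}
There is a degree vector whose generic Hilbert series is meromorphic in the unit disk
and has the unit circle as a natural boundary. This series is not algebraic, and it
satisfies no nonzero linear differential equation with polynomial coefficients.
\end{coro}

\proofbegin
Take for $S$ the set of powers of $2$. By Hadamard's gap theorem, $\sum_kt^{c2^k}$ has
the unit circle as a natural boundary. Since $R_1\neq0$, so does $H_\bd$. Algebraic
functions and solutions of such differential equations have only finitely many singular
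points.
\proofend

\begin{coro}
\label{co:undec}
No algorithm decides, given a degree vector $\bd$, whether $H_\bd(t)$ is rational.
\end{coro}

\proofbegin
Given a Turing machine $T$, let $S_T$ be the set of those powers $n$ of $2$ for which $T$
halts on the empty input within $n$ steps. A deterministic linear bounded automaton
accepting $S_T$ can be computed from $T$. Let $\bd$ be the resulting degree vector. If
$T$ does not halt, then $S_T$ is empty and $H_\bd$ is rational. If $T$ halts, then $S_T$
contains all large powers of $2$, and $H_\bd$ is not rational by the proof of
Corollary~\ref{co:trans}. So such an algorithm would solve the halting problem.
\proofend

\subsection{Cases where an open set exists}

For comparison with Theorem~\ref{thm:main}.(\ref{it:dense}), we record an elementary
positive statement, for which we claim no novelty. Words $w_1,\dots,w_r$ are
{\bf combinatorially free}~\cite{An1} if none is a factor of another, and no nonempty
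proper prefix of any $w_i$ is a suffix of any $w_j$.

\begin{prop}
\label{pp:open}
Let $K=\RR$ or $\CC$. Suppose either that there are combinatorially free words of
degrees $d_1,\dots,d_r$, or that some algebra with degree vector $\bd$ is finite
dimensional. Then $H_{A(f)}=H_\bd$ on a nonempty Euclidean open set. In particular this
holds for $n$ generators of degree one and $r$ quadratic relations when $r\leq n^2/4$ or
$r\geq(n^2+n)/4$.
\end{prop}

\proofbegin
Let $P=1-\sum t^{e_i}+\sum t^{d_j}$. In the first case, the words containing no $w_j$
have generating series $1/P$~\cite{An1}. The Golod--Shafarevich inequality
$P\,H_{A(f)}\geq1$ then gives $H_{A(f)}\geq1/P$ coefficientwise for every $f$. Consider
the open set where, in each $f_j$, the absolute value of the coefficient of $w_j$ exceeds
the sum of the absolute values of the other coefficients. For each word containing some
$w_j$, choose one factorization $ww_jw'$ and take the relation $wf_jw'$. In every degree,
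the square matrix formed by the coefficients of these words in these relations is
strictly diagonally dominant, and hence invertible. So the remaining words span $A(f)$,
and $H_{A(f)}=1/P=H_\bd$.

In the second case $H_\bd$ is a polynomial. An algebra that vanishes in $\max_ie_i$
consecutive degrees vanishes in all higher degrees. So $H_{A(f)}=H_\bd$ amounts to
finitely many nonempty Zariski open conditions.

For $r\leq n^2/4$, use words $x_ix_j$ with $i\leq\lfloor n/2\rfloor<j$. For
$r\geq(n^2+n)/4$, a finite dimensional quadratic algebra exists by~\cite{IS2}.
\proofend

\section{The proof of Theorem~\ref{thm:main}.(\ref{it:machine})}
\label{sec:machine}

By Theorem~\ref{thm:transfer}, it suffices to construct a pattern for which $H_B$ has
the required form.

\subsection{A normal form for the machine}

We use machines whose head stands between two cells. Each state faces either right or
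left. An instruction reads the cell that the head faces, rewrites it, and crosses it.
We write $x^L$ or $x^R$ for a tape symbol $x$ standing to the left or to the right of the
head. Then every instruction has one of the forms
\begin{equation}
s\,x^R\to y^L s'\quad(s\text{ faces right}),\qquad
x^L s\to s'\,y^R\quad(s\text{ faces left}).
\label{eq:instr}
\end{equation}
There is at most one instruction with a given left side. The machine stops when no
instruction applies. A move of an ordinary deterministic machine is simulated by one or
two such instructions: cross the current cell, and cross it back if the next cell lies
on the other side.

From the given automaton we can therefore compute a machine with the following
properties.
\begin{itemize}
\item[(M1)] Its alphabet contains the symbols $\sharp$, $\lm$, $\rmk$ and the blank
$\bl$. It has the four {\bf opening instructions}
$$
s_0\sharp^R\to\sharp^Ls_1,\quad s_1\lm^R\to\lm^Ls_2,\quad
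s_2\bl^R\to\bl^Ls_2,\quad s_2\rmk^R\to\rmk^Ls_3 .
$$
The states $s_0,s_1,s_2$ occur in no other instruction.
\item[(M2)] Started in the state $s_3$ at the right end of a block $\lm\,\bl^k\rmk$, the
machine only ever faces cells of this block. It never changes the two end markers and
never writes them elsewhere.
\item[(M3)] The computation in (M2) stops if $k=2n$ with $n\in S$, and it runs forever
otherwise.
\end{itemize}

\subsection{The pattern of the machine}

Define a quiver $\calq_0$ as follows. Its vertices are three {\bf separators} $O,L,R$,
the states, the symbols $x^L$ and $x^R$, and one vertex $Z_\tau$ for each instruction
$\tau$. Its arrows are
$$
L\to x^L\to L,\qquad L\to s\to R,\qquad R\to x^R\to R,\qquad
O\to s_0,\qquad O\to\sharp^L,
$$
for all tape symbols $x$ and all states $s$, together with
$$
a\to Z_\tau,\qquad a'\to Z_\tau,\qquad Z_\tau\to b,\qquad Z_\tau\to b'
$$
for each instruction $\tau=(ab\to a'b')$. There are no multiple arrows, so we write a
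path as its sequence of vertices.

Call a pair $ab$ {\bf admissible} if it has the form $x^Ls$ or $sx^R$, and let $[ab]$
denote the path $x^LLs$ or $sRx^R$, respectively. Both sides of an instruction are
admissible. Put $L_\tau=O$ for the first opening instruction and $L_\tau=L$ for all the
others. To $\tau=(ab\to a'b')$ we attach four rules:
\begin{equation}
\begin{aligned}
{[ab]}&\to aZ_\tau b, &\qquad L_\tau aZ_\tau&\to L_\tau a'Z_\tau,\\
Z_\tau bR&\to Z_\tau b'R, &\qquad a'Z_\tau b'&\to[a'b'].
\end{aligned}
\label{eq:rules}
\end{equation}
Applied in this order, they carry $L_\tau[ab]R$ to $L_\tau[a'b']R$. So they perform the
instruction $\tau$.

\begin{lemma}
\label{lem:rules}
\begin{enumerate}
\item The rules in Eq.~(\ref{eq:rules}) are non-overlapping.
\item Let $u$ and $v$ be the source and the target of one of these rules. Then the rules
from $u$ to $v$ are the edges of a tree whose vertices are all the paths of length two
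from $u$ to $v$.
\end{enumerate}
\end{lemma}

\proofbegin
(1) The left sides are distinct because the machine is deterministic. Let $X$ consist of
the right-facing states and the symbols $x^L$, and let $Y$ consist of the left-facing
states and the symbols $x^R$. These sets are disjoint, and $a\in X$, $b\in Y$ for every
instruction $\tau=(ab\to a'b')$.

The first arrow of a left side in Eq.~(\ref{eq:rules}) either joins a separator and an
element of $X$, or is one of $a'\to Z_\tau$ and $Z_\tau\to b$. The second arrow either
joins a separator and an element of $Y$, or is one of $a\to Z_\tau$ and $Z_\tau\to b'$.
By Eq.~(\ref{eq:instr}), exactly one of $a,a'$ is a state, and so is exactly one of
$b,b'$. In particular $a\neq a'$ and $b\neq b'$. Hence no arrow is of both sorts.

(2) There are exactly two paths of length two from $L_\tau$ to $Z_\tau$, and exactly two
from $Z_\tau$ to $R$. In each case one rule joins them. In the remaining case $uv$ is
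admissible. For an instruction $\tau=(ab\to a'b')$, each of the pairs $ab'$ and $a'b$
consists of two states or of two tape symbols, so it is not admissible. Thus the paths
of length two from $u$ to $v$ are $[uv]$ and the paths $uZ_\tau v$ for which $uv$ is one
of the two sides of $\tau$. Each of the latter is joined to $[uv]$ by exactly one rule.
\proofend

Let $\calq$ be the quiver with the vertices $(v,i)$ of color $i$, where $v$ is a vertex
of $\calq_0$ and $i\in\ZZ/4$, and with an arrow $(u,i)\to(v,i+1)$ for each arrow $u\to v$
of $\calq_0$. A path of $\calq$ is a path of $\calq_0$ together with an initial color,
which we suppress from the notation. Each rule has four lifts to $\calq$, and
Lemma~\ref{lem:rules} holds for the lifted rules.

Take $\chi=0$. In the list of types, put one entry for each lifted rule, and one entry
for each of the four lifts of $Os_0R$. Note that $Os_0R$ is the only path of length two
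from $O$ to $R$. This completes the definition of the pattern.

\subsection{The Hilbert series}

Suppose that $k$ paths have the type of a given rule. By Lemma~\ref{lem:rules}.(2), this
type is listed $k-1$ times. So the generic relations of this type span the kernel of a
generic linear form $\lambda$ on the span of these paths. This kernel is also spanned by
the binomials
$$
w-\frac{\lambda(w)}{\lambda(w')}\,w',
$$
where $w\to w'$ runs through the edges of the tree. The ratios along the edges of a tree
are algebraically independent, and different types involve different indeterminates.
Hence
$$
B=B_0/(Os_0R),\qquad B_0=K'\calq/(w_i-c_iw_i'),
$$
where $K'$ is the field of the generic point, the $w_i\to w_i'$ are the lifted rules, and
the $c_i$ are algebraically independent.

By Lemma~\ref{lem:rew}, the normal paths form a basis of $B_0$. They form a regular set,
so $H_{B_0}$ is rational. No arrow enters $O$. So the ideal $(Os_0R)$ is spanned by the
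paths beginning with $Os_0R$, which we call {\bf initial paths}. By Lemma~\ref{lem:rew}
again, this ideal has as basis the set $\mathcal N$ of normal paths reached from initial
paths. Thus
\begin{equation}
H_B(t)=H_{B_0}(t)-\sum_{p\in\mathcal N}t^{\deg p}.
\label{eq:HB}
\end{equation}

After $Os_0R$, an initial path alternates between symbols $x^R$ and the separator $R$,
because no other arrows leave these vertices. So it spells a tape. Call the path
{\bf complete} if its tape begins with $\sharp\,\lm\,\bl^k\rmk$ for some $k\geq0$ and this
$\rmk$ is followed by the separator $R$. We distinguish two cases.

\medskip
\noindent{\bf Case 1: the initial path is not complete.}
Then only opening instructions are used. They move the head across a prefix of
$\sharp\,\lm\,\bl\,\bl\cdots$ without changing the tape. The process ends in one of two
ways. It may reach a state among $s_0,s_1,s_2$ to which no instruction applies. Or the
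symbol $b$ to be read by an instruction $\tau$ may be the last vertex of the path. Then
only the first two rules in Eq.~(\ref{eq:rules}) can be applied, and the resulting
normal path ends in $a'Z_\tau b$.

The normal paths obtained in this way form a regular set $\mathcal N_0$. Each of them
contains one of $s_0,s_1,s_2$ or a vertex $Z_\tau$.

\medskip
\noindent{\bf Case 2: the initial path is complete.}
Such a path is determined by its initial color $i$, the number $k$, and the path $z$
starting at the separator after the first $\rmk$. Denote it by $p(i,k,z)$. By (M1) and
(M2), the rules carry out the whole computation of the machine and leave $z$ unchanged.

If the computation runs forever, then $p(i,k,z)=0$ in $B_0$ by Lemma~\ref{lem:rew}.(3),
and this path contributes nothing to $\mathcal N$. Otherwise $k=2n$ with $n\in S$, by
(M3), and the final configuration is a normal path. It contains none of $s_0,s_1,s_2$ and
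no $Z_\tau$, so it is not in $\mathcal N_0$. By (M2), its first $\rmk$ is still in the
original place. So different triples $(i,n,z)$ give different normal paths.

Inserting two blanks adds one arrow of each color and does not change the endpoints.
Hence $\deg p(i,2n,z)=\deg p(i,0,z)+cn$, where $c>0$ is the degree of any closed path of
length four in $\calq$. The rules preserve degrees. So Case 2 contributes
$$
G(t)\sum_{n\in S}t^{cn},\qquad\text{where }\ G(t)=\sum_{i,z}t^{\deg p(i,0,z)},
$$
to the sum in Eq.~(\ref{eq:HB}). The series $G$ is rational and nonzero, since it counts
a nonempty regular set.

\medskip
Combining the two cases, we obtain
$$
H_B(t)=\Big(H_{B_0}(t)-\sum_{p\in\mathcal N_0}t^{\deg p}\Big)-G(t)\sum_{n\in S}t^{cn},
$$
where the expression in parentheses is rational. By Theorem~\ref{thm:transfer}, this
proves Theorem~\ref{thm:main}.(\ref{it:machine}) with $R_1=2G$.
\proofend

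\section{The proof of Theorem~\ref{thm:main}.(\ref{it:dense})}
\label{sec:dense}

We construct a pattern whose algebra becomes larger whenever two of its parameters $x,y$
satisfy an equation $x^ay^b=1$. To obtain density in the Euclidean topology, we need
exponents of both signs. A double cover of a cycle will provide them.

\subsection{The pattern}

Let $\Sigma_k=\{0,1\}$ if $k\equiv0,1\pmod4$, and let $\Sigma_k=\{0\}$ otherwise. The
quiver has the vertices $L_k$, $M_k$, $R_k$, of colors $k$, $k+1$, $k+2$ respectively.
Its arrows are
\begin{gather*}
l_k(\sigma)\colon L_k\to L_{k+1},\qquad
m_k(\sigma)\colon M_k\to M_{k+1},\qquad
r_k(\sigma)\colon R_k\to R_{k+1},\\
p_k\colon L_k\to M_k,\qquad q_k\colon M_k\to R_k,
\end{gather*}
where $\sigma\in\Sigma_k$. The indices of $L,R,l,r$ are taken modulo $4$, while those of
$M,m,p,q$ are taken modulo $8$. So there are $6+12+6+8+8=40$ arrows. Put $\chi=\sigma$ on
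the arrows in the first line and $\chi=0$ on $p_k$ and $q_k$. List each of the types
$$
(L_k,M_{k+1},2,\sigma),\qquad(M_k,R_{k+1},2,\sigma)\qquad(k\in\ZZ/8,\ \sigma\in\Sigma_k)
$$
once, and list the type $(L_0,R_2,4,2)$ once. Let $\bd$ be the degree vector of this
pattern.

There are exactly two paths of each listed type of length two. Let $g$ be a system of
relations in which all these paths have nonzero coefficients. Then its relations of
length two read
\begin{equation}
l_k(\sigma)p_{k+1}=\alpha_k(\sigma)\,p_km_k(\sigma),\qquad
q_kr_k(\sigma)=\beta_k(\sigma)\,m_k(\sigma)q_{k+1},
\label{eq:squares}
\end{equation}
with nonzero scalars $\alpha_k(\sigma)$ and $\beta_k(\sigma)$. Let $B'$ be the quotient
of the path algebra by these relations. Read from left to right, they are
non-overlapping rules, and each step removes an arrow $l$ or $r$. So the normal paths
form a basis of $B'$ by Lemma~\ref{lem:rew}.

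The normal paths from a vertex $L_j$ to a vertex $R_{j'}$ are the paths
\begin{equation}
p_k\,m_k(\sigma_0)\,m_{k+1}(\sigma_1)\cdots m_{k+\ell-1}(\sigma_{\ell-1})\,q_{k+\ell}.
\label{eq:normal}
\end{equation}
Call $w=(k\bmod4;\sigma_0,\dots,\sigma_{\ell-1})$ the {\bf tape} of such a path. Each tape
belongs to exactly two normal paths, which have the same degree. Let $E_w$ be their
span.

In $B'$, the relation of length four becomes
$$
\rho=c_0\,p_0m_0(1)m_1(1)q_2+c_4\,p_4m_4(1)m_5(1)q_6 .
$$
Here each of $c_0$ and $c_4$ is the original coefficient of the displayed path plus terms
not involving that coefficient. So $c_0c_4\neq0$ on a nonempty open set, and we assume
this from now on.

A path ending at $L_0$ consists of arrows $l$, and a path starting at $R_2$ consists of
arrows $r$. Hence the ideal of $B'$ generated by $\rho$ is a direct sum $\bigoplus_wI_w$
with $I_w\subseteq E_w$. The space $I_w$ is spanned by one vector for each pair of
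adjacent ones in $w$. The coordinates of these vectors are regular functions of $g$, so
each $\dim E_w/I_w$ is at least its generic value. It follows that if one of these
dimensions exceeds its generic value, then
\begin{equation}
\dim B(g)_m>\dim B_m,\qquad\text{where $m$ is the degree of $E_w$.}
\label{eq:jump}
\end{equation}

\subsection{The jumps of the Hilbert series}

Define
$$
h_k(\sigma)=\frac{\alpha_k(\sigma)\beta_{k+4}(\sigma)}{\alpha_{k+4}(\sigma)\beta_k(\sigma)},
\qquad x=\frac{h_0(1)}{h_0(0)},\qquad y=\frac{h_1(1)}{h_1(0)} .
$$
Note that $h_{k+4}(\sigma)=h_k(\sigma)^{-1}$.

\begin{lemma}
\label{lem:jump}
If $x^ay^b=1$ for some $(a,b)\in\ZZ^2\setminus\{(0,0)\}$, then $\dim B(g)_m>\dim B_m$ for
infinitely many $m$.
\end{lemma}

\proofbegin
Let $n\geq1$. Consider a tape $w=(0;\sigma_0,\dots,\sigma_{8n+1})$ in which the pair
$(\sigma_{4\nu},\sigma_{4\nu+1})$ equals $(1,1)$ for $\nu=0$ and $\nu=2n$, and for no other
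$\nu$. The other pairs can be chosen freely among $(0,0)$, $(1,0)$ and $(0,1)$. So for
every large $n$ we can arrange that
\begin{equation}
\sum_{\nu=0}^{2n-1}(-1)^\nu\sigma_{4\nu}=a,\qquad
\sum_{\nu=0}^{2n-1}(-1)^\nu\sigma_{4\nu+1}=b .
\label{eq:ab}
\end{equation}

Let $e$ and $e'$ be the paths in Eq.~(\ref{eq:normal}) with the tape $w$ and with $k=0$
and $k=4$, respectively. The space $I_w$ is spanned by two vectors. By
Eq.~(\ref{eq:squares}) they are
\begin{align*}
l_0(\sigma_0)\cdots l_{8n-1}(\sigma_{8n-1})\,\rho
&=c_0\prod_{k=0}^{8n-1}\alpha_k(\sigma_k)\,e
 +c_4\prod_{k=0}^{8n-1}\alpha_{k+4}(\sigma_k)\,e',\\
\rho\,r_2(\sigma_2)\cdots r_{8n+1}(\sigma_{8n+1})
&=c_0\prod_{k=2}^{8n+1}\beta_k(\sigma_k)\,e
 +c_4\prod_{k=2}^{8n+1}\beta_{k+4}(\sigma_k)\,e'.
\end{align*}
Since $(\sigma_{8n},\sigma_{8n+1})=(\sigma_0,\sigma_1)$, the products in the second line
may also be taken over $0\leq k\leq8n-1$. So the two vectors are proportional exactly
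when $\prod_{k=0}^{8n-1}h_k(\sigma_k)=1$. From $h_{k+4}=h_k^{-1}$ and Eq.~(\ref{eq:ab}) we
get
$$
\prod_{k=0}^{8n-1}h_k(\sigma_k)=\prod_{k=0}^{8n-1}\frac{h_k(\sigma_k)}{h_k(0)}=x^ay^b .
$$
Thus $\dim E_w/I_w=1$ for the given $g$. At the generic point $x$ and $y$ are
algebraically independent, so there $E_w/I_w=0$. The lemma now follows from
Eq.~(\ref{eq:jump}).
\proofend

\subsection{Density}

Let $\Omega$ be the set of $(x,y)\in(K^\times)^2$ such that $x^ay^b=1$ for some
$(a,b)\neq(0,0)$. It contains $(z,z^j)$ for all $z\in K^\times$ and $j\geq1$, so it is
Zariski dense. For $K=\RR$ or $\CC$, it contains all pairs for which $\log|x|$ and
$\log|y|$ are rational and the arguments of $x$ and $y$ are rational multiples of $\pi$.
So it is dense in the Euclidean topology.

Let $U$ and $f\mapsto(g^+,g^-)$ be as in Theorem~\ref{thm:transfer}. Let $U'\subseteq U$
be the nonempty Zariski open set where $g^+$ satisfies the nonvanishing conditions
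imposed above. Regard $x$ and $y$ as functions of $f$ through $g^+$. Multiplying the
coefficients of $p_0m_0(1)$ and $p_1m_1(1)$ in $g^+$ by nonzero scalars multiplies $x$
and $y$ by the same two scalars. Hence the points $f\in U'$ with $(x,y)\in\Omega$ are
dense in $\calp_\bd$, in each of the topologies considered.

For such a point, Lemma~\ref{lem:jump} gives a degree $m>4(N+C)$ with
$\dim B(g^+)_m>\dim B_m$. We always have $\dim B(g^-)_m\geq\dim B_m$, by
\S\ref{ss:generic}. By Theorem~\ref{thm:transfer}, $\dim A(f)_m$ exceeds $2\dim B_m$,
which is the coefficient of $t^m$ in $H_\bd$. So $H_{A(f)}\neq H_\bd$. This completes the
proof of Theorem~\ref{thm:main}.
\proofend

\end{document}
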